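# A five-parameter bijection between left ternary trees and fighting fish

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eu, Fu and Pan gave a bijection between left ternary trees and fighting fish that transports three statistics. We construct one that transports the same three and two more: right branches correspond to tails, and the core corresponds to the fin. This proves bijectively, and strengthens, a 2016 conjecture of Duchi, Guerrini, Rinaldi and Schaeffer. We also refine by the number of tails the correspondence between all ternary trees and fish with a marked strip.

## 1. Introduction

### Fish

We rotate the usual pictures by 45°, so that the left lower, right lower, right upper and left upper sides of a cell become its south, east, north and west sides. A side is *free* if it is not glued to another. A *fighting fish* is a complex of unit square cells that can be grown from one cell, the *head*, by three operations:

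* glue a new cell to a free north side;
* glue a new cell to a free east side;
* (*double gluing*) if a cell $c$ has a north neighbour $p$ with free east side and an east neighbour $q$ with free north side, glue a new cell to both of these sides.

A fish is a topological disc, although it need not fit in the plane. Its *rows* and *columns* are its maximal horizontal and vertical strips of glued cells. These are the descending and ascending strips of [4]. Their numbers, $\operatorname{row}(F)$ and $\operatorname{col}(F)$, are also the numbers of free east sides and free south sides. Let $\mathcal F_n$ be the set of fish with $\operatorname{row}+\operatorname{col}=n+1$. We use three more statistics.

* The *crest* is the column containing the head. It has $\operatorname{crest}(F)$ cells.
* A *tail* is a cell whose north and east sides are free. There are $\operatorname{tails}(F)$ tails.
* The *fin* is the boundary path that runs counterclockwise from the south-west corner of the head until it first reaches the north-east corner of a tail. It has $\operatorname{fin}(F)$ edges.

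Reflection in the diagonal exchanges rows and columns. It turns the crest into the *jaw* of [4].

### Trees

A ternary tree is either empty or of the form $\langle L,M,R\rangle$, a root with left, middle and right subtrees. The left, middle and right children of a node of abscissa $j$ have abscissas $j+1$, $j$ and $j-1$.

Let $\mathcal T_n$ be the set of ternary trees with $n$ nodes and root at abscissa $0$. Let $\mathcal L_n\subseteq\mathcal T_n$ be the set of *left* trees, those with no negative abscissa. We write $\operatorname{odd}$, $\operatorname{even}$ and $\operatorname{zero}$ for the numbers of nodes of odd, even and zero abscissa, root included.

A *right branch* is a maximal nonempty path of right edges. Let $\operatorname{br}$ count all right branches, and let $\operatorname{br}^*$ count those not containing the root. These agree on left trees. Finally, $\operatorname{core}$ counts the nodes reachable from the root by left and middle edges, root included.

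### Previous results

Fighting fish were introduced and counted by Duchi, Guerrini, Rinaldi and Schaeffer [1]. In [2] they showed, using the tree counts of [5, 6], that $(\operatorname{col},\operatorname{row})$ on $\mathcal F_n$ is equidistributed with $(\operatorname{odd}+1,\operatorname{even})$ on $\mathcal L_n$. They showed separately, by generating functions, that $\operatorname{fin}$ is equidistributed with $\operatorname{core}+1$. They proposed the following common refinement and asked for a bijective proof.

**Conjecture** ([2, Conjecture 1]; see also [1]). *The statistic $(\operatorname{col}-1,\operatorname{row}-1,\operatorname{tails}-1,\operatorname{fin}-1)$ on $\mathcal F_n$ is equidistributed with $(\operatorname{even}-1,\operatorname{odd},\operatorname{br},\operatorname{core})$ on $\mathcal L_n$.*

The printed statements have different additive constants, which already fail for the one-cell fish. We use the normalisation of the generating series in [2], where every fish parameter is decreased by one. It is the only normalisation valid for $n=1$.

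In [2] the conjecture is reported to hold for fish with at most two tails and for one further extremal family. It is listed as open in [4, §7].

Eu, Fu and Pan [4, Theorem 1.4] gave a direct bijection $\mathcal L_n\to\mathcal F_n$ which, after reflection, sends $(\operatorname{odd}+1,\operatorname{even},\operatorname{zero})$ to $(\operatorname{col},\operatorname{row},\operatorname{crest})$. It is the restriction of a bijection from $\mathcal T_n$ to fish with a marked strip, which gives $2|\mathcal T_n|=(n+1)|\mathcal F_n|$ [4, Theorems 1.2 and 1.3]. Their map transports neither $\operatorname{br}$ nor $\operatorname{core}$. For instance, a root with a left and a middle child goes to a fish with two tails and fin length $3$.

### New results

**Theorem A.** *For every $n\ge1$ there is an explicit bijection $\Phi:\mathcal L_n\to\mathcal F_n$ such that $F=\Phi(\tau)$ satisfies*
$$\operatorname{col}(F)=\operatorname{odd}(\tau)+1,\qquad \operatorname{row}(F)=\operatorname{even}(\tau),\qquad \operatorname{crest}(F)=\operatorname{zero}(\tau),$$
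$$\operatorname{tails}(F)=\operatorname{br}(\tau)+1,\qquad \operatorname{fin}(F)=\operatorname{core}(\tau)+1.$$

**Theorem B.** *There is an explicit bijection $\sigma:\mathcal L_n\to\mathcal L_n$ that exchanges $\operatorname{odd}$ with $\operatorname{even}-1$ and preserves $\operatorname{br}$ and $\operatorname{core}$. Hence the Conjecture is true, and $\Phi\circ\sigma$ proves it bijectively.*

**Theorem C.** *There is an explicit bijection from $\mathcal T_n$ to the pairs $(F,\gamma)$, with $F\in\mathcal F_n$ and $\gamma$ a column of $F$, that sends $(\operatorname{odd}+1,\operatorname{even},\operatorname{br}^*+1)$ to $(\operatorname{col},\operatorname{row},\operatorname{tails})$. It sends each left tree $\tau$ to $\Phi(\tau)$ with its crest marked.*

Theorems A and C strengthen Theorems 1.4 and 1.2 of [4]. Unlike the map of [4], $\Phi$ is defined recursively. The proofs of all three theorems are self-contained.

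Fish have a simple decomposition that respects all five statistics (§5). The main work is to find the same decomposition on trees (§§2–4).

## 2. Weighted sets

A *weighted set* is a set whose elements carry monomials in $a,b,y,z,u$. The *degree* of an element is its total degree in $a$ and $b$. Our sets have finitely many elements of each degree.

A sum denotes a disjoint union, and a product denotes a Cartesian product with weights multiplied. A monomial denotes a singleton, and $0$ denotes the empty set. We write $S\cong S'$ for a specified weight-preserving bijection. We never subtract or divide, so a chain of such relations is a composition of bijections. Each line can also be checked as an identity of power series.

Let $S^\circ$ be $S$ with $z$ set to $1$. If $k(s)$ is the exponent of $z$ in the weight of $s$, put
$$\Delta S=\{(s,i): s\in S,\ 0\le i<k(s)\}.$$
The weight of $(s,i)$ is that of $s$ with $z^{k(s)}$ replaced by $z^i$. The operator $\Delta$ respects sums, bijections and multiplication by $z$-free sets. It also satisfies
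$$\Delta(SS')\cong(\Delta S)S'+S^\circ\Delta S'. \tag{1}$$
Here $((s,s'),i)$ goes to $(s,(s',i))$ if $i<k(s')$, and to $((s,i-k(s')),s')$ otherwise.

Let $e_j=a$ for odd $j$ and $e_j=b$ for even $j$. Give a node of abscissa $j\ge0$ the weight $w_j$, where $w_0=bz$ and $w_j=e_j$ for $j\ge1$. Thus $w_j^\circ=e_j$ for all $j\ge0$. Let $\omega(\tau)$ be the product of the node weights of $\tau$.

For $j\ge0$, consider trees rooted at abscissa $j$ with no negative abscissa. They form the following weighted sets.

| Set | Trees | Weight |
|---|---|---|
| $G_j$ | possibly empty | $\omega\, y^{\operatorname{br}}u^{\operatorname{core}}$ |
| $T_j$ | possibly empty | $\omega\, y^{\operatorname{br}}$ |
| $V_j$ | nonempty | $\omega\, y^{\operatorname{br}}$ |
| $X_j$ | nonempty | $\omega\, y^{\operatorname{br}^*}$ |

So $T_j=1+V_j$ is $G_j$ with $u=1$. Also $T_0=1+X_0$, since a root at abscissa $0$ has no right child. Put
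$$X_{-1}=0,\qquad C_j=1+yX_{j-1},\qquad D_j=w_jC_j .$$

For $\tau=\langle L,M,R\rangle$ we have
$$\operatorname{br}^*(\tau)=\operatorname{br}(L)+\operatorname{br}(M)+\operatorname{br}^*(R),\qquad \operatorname{br}(\tau)=\operatorname{br}^*(\tau)+[R\ne\varnothing], \tag{2}$$
where $[\cdot]$ is an indicator. Decomposing at the root therefore gives
$$G_j\cong1+uD_jG_{j+1}G_j, \tag{3}$$
$$X_j\cong w_jT_{j+1}T_j(1+X_{j-1}). \tag{4}$$
By (3), an element of $G_j$ is a finite sequence of elements of $uD_jG_{j+1}$. Applying (1) along this sequence gives
$$\Delta G_j\cong u\,G_j^\circ\,\Delta(D_jG_{j+1})\,G_j. \tag{5}$$

**The swap.** Let $M$ and $R$ be trees rooted at abscissas $j$ and $j-1$. Define
$$(M',R')=\begin{cases}(\varnothing,R)&\text{if }M=\varnothing,\\ (\langle M_1,M_2,R\rangle,\ M_3)&\text{if }M=\langle M_1,M_2,M_3\rangle.\end{cases}$$
This is an involution, and it changes no abscissa. By (2),
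$$\operatorname{br}(M)+\operatorname{br}^*(R)=\operatorname{br}^*(M')+\operatorname{br}^*(R')+[M'\ne\varnothing\text{ and }R'\neq\varnothing]. \tag{6}$$
Hence, for $j\ge0$,
$$T_j(1+X_{j-1})\cong1+X_{j-1}+C_jX_j. \tag{7}$$

## 3. A rotation that preserves right branches

The following map is a variant of conjugation of trees [7], modified by the swap so that it preserves right branches. Negative abscissas are allowed in its definition.

A *state* $(j;\xi,\tau)$ consists of an integer *level* $j$, a nonempty tree $\xi$ rooted at abscissa $j$, and a possibly empty tree $\tau$ rooted at abscissa $j+2$. Write $\xi=\langle L,M,R\rangle$ and let $(M',R')$ be the swap of $(M,R)$. Let $\nu=\langle\tau,L,M'\rangle$, rooted at abscissa $j+1$. Define
$$\rho(j;\xi,\tau)=\begin{cases}(j+1;\ \nu,\ \varnothing)&\text{if }R'=\varnothing\quad\text{(an ascent)},\\ (j-1;\ R',\ \nu)&\text{if }R'\ne\varnothing\quad\text{(a descent)}.\end{cases}$$

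**Lemma 1.**

1. *The map $\rho$ is a bijection on states. A state is entered by an ascent if and only if its second tree is empty.*
2. *A step from level $j$ moves one node from abscissa $j$ to $j+1$ and changes no other abscissa.*
3. *The map $\rho$ preserves $\operatorname{br}^*(\xi)+\operatorname{br}(\tau)$.*
4. *The level of $\rho^k(s)$ and all its abscissas tend to $\pm\infty$ as $k\to\pm\infty$.*
5. *The forward orbit of $(j;\xi,\varnothing)$ visits level $j-1$ if and only if $\xi$ has a node of abscissa less than $j$.*

*Proof.* (1) Whether the second tree is empty tells us which case occurred. We then read off $j$, $\nu$ and $R'$, recover $\tau,L,M'$ from $\nu$, and swap back. This gives a unique preimage for every state.

(2) The root of $\xi$ is replaced by the root of $\nu$. Every other node keeps its abscissa.

(3) By (2) and (6),
$$\operatorname{br}^*(\xi)+\operatorname{br}(\tau)=\operatorname{br}^*(\nu)+\operatorname{br}^*(R')+[M'\ne\varnothing\text{ and }R'\ne\varnothing].$$
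The right side is $\operatorname{br}^*(\nu)$ if $R'=\varnothing$, and $\operatorname{br}^*(R')+\operatorname{br}(\nu)$ otherwise.

(4) The number $n$ of nodes is constant, and each abscissa is within $n+1$ of the level. The sum of the abscissas increases by one at each step.

(5) Abscissas never decrease, and the level is always the abscissa of a node. So if no node is below $j$, level $j-1$ is never visited. Conversely, if the level stays at least $j$, then a node below $j$ never moves, which contradicts (4). ∎

**Lemma 2.** *For $j\ge1$, put $\Omega_j=e_j\Delta X_{j-1}+e_{j+1}\Delta X_j$. Then*
$$\Omega_j\cong e_j\,\Delta(X_{j-1}T_{j+1}).$$

*Proof.* Let $X_j^{\downarrow}$ consist of the trees in $X_j$ that have a node below abscissa $j$. For $\xi\in X_j^\downarrow$, iterate $\rho$ from $(j;\xi,\varnothing)$ until the first state $(j-1;\xi',\tau')$ at level $j-1$. This state is entered by a descent, so $\tau'\neq\varnothing$.

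Conversely, start from any state $(j-1;\xi',\tau')$ with $\tau'\ne\varnothing$. Go backwards to the state produced by the most recent ascent into level $j$, which exists by Lemma 1(4). These two procedures are mutually inverse.

All the steps involved start at levels at least $j\ge1$. So the abscissas below $j$ are unchanged. In particular, nonnegativity and the number of zeros are preserved in both directions. Lemma 1(3) gives $\operatorname{br}^*(\xi)=\operatorname{br}^*(\xi')+\operatorname{br}(\tau')$.

The number of steps is odd, and their starting levels alternate in parity, beginning with $j$. The net effect on parities is therefore to replace one factor $e_j$ by $e_{j+1}$. Thus
$$e_{j+1}X_j^\downarrow\cong e_jX_{j-1}V_{j+1}.$$
Trees of $X_j$ outside $X_j^\downarrow$ have no node at abscissa $0$, so $\Delta X_j^\downarrow=\Delta X_j$. Now apply $\Delta$ and add $e_j\Delta X_{j-1}$ to both sides. ∎

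**Lemma 3.** *For $\tau\in\mathcal T_n$, the two-sided orbit of $(0;\tau,\varnothing)$ contains exactly $\operatorname{odd}(\tau)+1$ states of the form $(0;\xi,\varnothing)$. These trees $\xi$ all have the same values of $\operatorname{odd}$, $\operatorname{even}$ and $\operatorname{br}^*$. The last of them is a left tree, and no other is.*

*Proof.* Given a state of level $j$, put one token at the abscissa of each node and one extra token at $j+1$. By Lemma 1(2), a descent leaves the multiset of token positions unchanged. An ascent from level $j$ changes it by moving one token from $j$ to $j+2$.

So the number of tokens at odd positions is constant along the orbit. At a state $(0;\xi,\varnothing)$ it equals $\operatorname{odd}(\xi)+1$.

Consider the number of tokens at negative odd positions. By Lemma 1(4) it is $\operatorname{odd}(\tau)+1$ in the far past and $0$ in the far future. It changes only at ascents from level $-1$, where it drops by one. These ascents produce exactly the states $(0;\xi,\varnothing)$, which gives the count. The remaining claims follow from Lemma 1(3) and 1(5). ∎

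## 4. Decomposing left trees

Define $A_{-1}=0$ and $A_j=A_{j-1}+\Delta D_j$ for $j\ge 0$. Explicitly,
$$A_0=b,\qquad A_{j+1}=A_j+y\,e_{j+1}\Delta X_j\quad(j\ge0). \tag{8}$$

The next proposition is the heart of the proof. Equation (3) expresses $G_0$ as a Stieltjes continued fraction, as for the map series in [8], and the proposition is modelled on the classical Christoffel transformation of such fractions. No result of that theory is used.

**Proposition 4.** *For all $j\ge0$ there are explicit bijections*
$$A_jG_{j+2}G_{j+1}\cong G_j^\circ\bigl(A_{j-1}G_{j+1}+\Delta(D_jG_{j+1})\bigr), \tag{I$_j$}$$
$$A_jX_{j+1}\cong e_{j+1}\Delta X_j+X_{j-1}^\circ A_{j+1}. \tag{II$_j$}$$

*Proof.* We first record two consequences. Multiplying $(\mathrm I_j)$ by $uG_j$ and using (5) gives
$$uA_jG_{j+2}G_{j+1}G_j\cong\Delta G_j+uG_j^\circ A_{j-1}G_{j+1}G_j. \tag{I$'_j$}$$
Multiplying $(\mathrm{II}_j)$ by $y$, adding $A_j$ and using (8) gives
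$$A_jC_{j+2}\cong C_j^\circ A_{j+1}. \tag{II$'_j$}$$

We construct the bijections by induction on the degree $d$, for all $j$ at once. In degree $0$ both sides of $(\mathrm I_j)$ and $(\mathrm{II}_j)$ are empty. Suppose they have been constructed in all degrees below $d$. Then so have the primed versions, and all their specialisations at $u=1$.

In the constructions below, each use of these four bijections leaves aside a factor of positive degree, namely $e_j$, $e_{j+1}$ or $D_j^\circ$. On an element of degree $d$, we therefore call them only in degrees below $d$.

**Construction of $(\mathrm I_j)$.** Put
$$H=A_jG_{j+2}G_{j+1},\qquad K=A_{j-1}G_{j+1}+\Delta(D_jG_{j+1}).$$
Note that $D_{j+2}=e_jC_{j+2}$ and $D_j^\circ=e_jC_j^\circ$. Then
$$\begin{aligned}
H&\cong A_jG_{j+1}+u\,e_j\,(A_jC_{j+2})\,G_{j+3}G_{j+2}G_{j+1}&&\text{by (3)}\\
&\cong A_jG_{j+1}+D_j^\circ\,\bigl(uA_{j+1}G_{j+3}G_{j+2}G_{j+1}\bigr)&&\text{by }(\mathrm{II}'_j)\\
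&\cong A_jG_{j+1}+D_j^\circ\Delta G_{j+1}+uD_j^\circ G_{j+1}^\circ H&&\text{by }(\mathrm I'_{j+1})\\
&\cong K+uD_j^\circ G_{j+1}^\circ H&&\text{by (1) and }A_j=A_{j-1}+\Delta D_j\\
&\cong K+uD_j^\circ G_{j+1}^\circ G_j^\circ K&&\text{by }(\mathrm I_j)\text{ in lower degree}\\
&\cong G_j^\circ K&&\text{by (3).}
\end{aligned}$$

**Construction of $(\mathrm{II}_0)$.** By (4), the equality $T_0=1+X_0$, and $(\mathrm I'_0)$ at $u=1$,
$$A_0X_1\cong a\,(A_0T_2T_1T_0)\cong a\,\Delta T_0=a\,\Delta X_0 .$$

**Construction of $(\mathrm{II}_j)$ for $j\ge1$.** Put
$$Y=e_jT_{j+1}(1+X_{j-1}),\qquad Z=\Delta(D_jT_{j+1}).$$
By (4) and (5), $X_j\cong T_jY$ and $\Delta T_j\cong T_j^\circ ZT_j$. So (1) gives
$$\Delta X_j\cong T_j^\circ\,(ZX_j+\Delta Y). \tag{9}$$
Lemma 2 and (8) give
$$Z\cong e_j\Delta T_{j+1}+y\Omega_j,\qquad \Delta Y\cong e_j\Delta T_{j+1}+\Omega_j,\qquad A_{j+1}=A_{j-1}+y\Omega_j .$$
Regrouping the summands, we obtain
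$$A_{j-1}+\Omega_j+Z\cong A_{j+1}+\Delta Y. \tag{10}$$

In degrees below $d$ we have
$$\begin{aligned}
&A_{j-1}T_{j+1}(1+X_j)\\
&\quad\cong A_{j-1}+A_{j-1}X_j+A_{j-1}C_{j+1}X_{j+1}&&\text{by (7)}\\
&\quad\cong A_{j-1}+e_j\Delta X_{j-1}+X_{j-2}^\circ A_j+C_{j-1}^\circ A_jX_{j+1}&&\text{by }(\mathrm{II}_{j-1}),(\mathrm{II}'_{j-1})\\
&\quad\cong A_{j-1}+e_j\Delta X_{j-1}+X_{j-2}^\circ A_j+C_{j-1}^\circ\bigl(e_{j+1}\Delta X_j+X_{j-1}^\circ A_{j+1}\bigr)&&\text{by }(\mathrm{II}_j)\\
&\quad\cong A_{j-1}+\Omega_j+\bigl(X_{j-2}^\circ+C_{j-1}^\circ X_{j-1}^\circ\bigr)A_{j+1}.
\end{aligned}$$
The last step uses $C_{j-1}^\circ=1+yX_{j-2}^\circ$ and (8). Now add $Z$, apply (10), and then apply (7) with index $j-1$ and $z=1$. Still in degrees below $d$, this gives
$$A_{j-1}T_{j+1}(1+X_j)+Z\cong\Delta Y+T_{j-1}^\circ(1+X_{j-2}^\circ)A_{j+1}. \tag{11}$$

Finally, in degree $d$,
$$\begin{aligned}
A_jX_{j+1}&\cong e_{j+1}\,(A_jT_{j+2}T_{j+1})(1+X_j)&&\text{by (4)}\\
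&\cong e_{j+1}T_j^\circ\bigl(A_{j-1}T_{j+1}(1+X_j)+Z+ZX_j\bigr)&&\text{by }(\mathrm I_j)\\
&\cong e_{j+1}T_j^\circ(\Delta Y+ZX_j)+e_{j+1}T_j^\circ T_{j-1}^\circ(1+X_{j-2}^\circ)A_{j+1}&&\text{by (11)}\\
&\cong e_{j+1}\Delta X_j+X_{j-1}^\circ A_{j+1}&&\text{by (9), (4).}
\end{aligned}$$
The last step uses $e_{j+1}=w_{j-1}^\circ$. This completes the induction. ∎

Let $P$ be the set of nonempty left trees, with weight
$$a^{\operatorname{odd}}\,b^{\operatorname{even}}\,z^{\operatorname{zero}}\,y^{\operatorname{br}}\,u^{\operatorname{core}}.$$
Write $\overline P$ for $P$ with $u=1$. Then $G_0=1+P$ and $X_0=\overline P$. Relation $(\mathrm I'_0)$ reads
$$ub\,G_2G_1G_0\cong\Delta P. \tag{12}$$
Applying (3) twice gives
$$P\cong ubz\,G_1G_0\cong ubz\,G_0+uaz\,C_1\,(ub\,G_2G_1G_0).$$
Together with (12), this yields the decomposition we need:
$$\boxed{P\cong ubz\,(1+P)+uaz\,(\Delta P)\,(1+y\overline P).} \tag{13}$$

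## 5. Decomposing fish

We use the mirror image of the jaw decomposition of Duchi and Henriet [3]. We include a proof, and then follow the tails and the fin through it.

**Lemma 5.** *Fish are exactly the complexes obtained as follows. Take a column $c_1,\dots,c_k$, listed upwards, and disjoint nonempty intervals $I_1,\dots,I_m$ of $\{1,\dots,k\}$, listed in increasing order, with $m\ge0$. For each $s$, take a fish $F_s$ with $\operatorname{crest}(F_s)\ge|I_s|$. Glue its lowest $|I_s|$ crest cells, in order, to the east sides of the cells $c_l$ with $l\in I_s$. The resulting fish determines these data.*

*Proof.* The south and west sides of a cell never change status after the cell is created. By induction up the crest, every crest cell other than the head is created by a north gluing and has a free west side. Indeed, a double gluing would require the crest cell below it to have a west neighbour. So the construction makes sense.

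To see that it produces a fish, first grow the column and then grow each $F_s$. Attach the head of $F_s$ by an east gluing. Attach its next $|I_s|-1$ crest cells by double gluings in place of north gluings. Leave all other steps in its growth unchanged.

Conversely, this class of complexes contains the single cell, and we check that it is closed under the three operations.

* A north gluing on $c_k$ extends the column.
* An east gluing on some $c_l$ creates a new one-cell fish $F_s$.
* A north or east gluing on a cell of $F_s$, or a double gluing with $c\in F_s$, is an operation within $F_s$.
* In a double gluing with $c=c_l$, we have $l=\max I_s$ for some $s$, and $l+1$ lies in no interval. The operation adds $l+1$ to $I_s$ and extends the crest of $F_s$ by a north gluing.

The data are determined because the column is the crest, and the $F_s$ are the components left after deleting it. ∎

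Let $Q$ be the set of fish, with weight
$$a^{\operatorname{col}-1}\,b^{\operatorname{row}}\,z^{\operatorname{crest}}\,y^{\operatorname{tails}-1}\,u^{\operatorname{fin}-1}.$$
Write $\overline Q$ for $Q$ with $u=1$.

**Lemma 6.** *We have*
$$Q\cong ubz\,(1+Q)+uaz\,(\Delta Q)\,(1+y\overline Q). \tag{14}$$

*Proof.* Describe $F$ as in Lemma 5. There are two cases.

*The east side of $c_1$ is free.* Deleting $c_1$ leaves either nothing or an arbitrary fish $F'$. The single cell has weight $ubz$. Putting a cell below the head of $F'$ adds one row, one crest cell and one fin edge. It does not change the numbers of columns and tails. This case contributes $ubz(1+Q)$.

*The east side of $c_1$ is glued.* Then $I_1=\{1,\dots,i+1\}$ with $0\le i<\operatorname{crest}(F_1)$, so $(F_1,i)$ is an arbitrary element of $\Delta Q$. Deleting $F_1$ and $c_1,\dots,c_{i+1}$ leaves either nothing or an arbitrary fish $F'$.

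The fin of $F$ consists of the south side of $c_1$ followed by the fin of $F_1$. This is because the glued west sides of $F_1$ come last in its counterclockwise boundary, after all its tails.

If nothing is left, then $F$ has one more column than $F_1$, the same numbers of rows and tails, and a crest of $i+1$ cells. Its weight is $uaz$ times that of $(F_1,i)$.

If $F'$ is present, it adds $\operatorname{col}(F')-1$ columns, $\operatorname{row}(F')$ rows, $\operatorname{crest}(F')$ crest cells and $\operatorname{tails}(F')$ tails. It leaves the fin unchanged. This gives the factor $y\overline Q$. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** The elements of degree $n$ in $P$ and $Q$ form $\mathcal L_n$ and $\mathcal F_n$. Given $\tau\in\mathcal L_n$, decompose it by (13). This produces at most two left trees, each with fewer than $n$ nodes, and possibly an index $i$. Apply $\Phi$ recursively to these trees, keep the index, and assemble a fish by (14).

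The two decompositions have the same form. By induction on $n$, the map $\Phi$ is a weight-preserving bijection $P\to Q$. Comparing the exponents of $a,b,z,y,u$ gives the five equalities. ∎

**Example.** Denote a tree that is a path by its word of steps, and let $\tau=\mathsf{LLRR}$. Its statistics $(\operatorname{odd},\operatorname{even},\operatorname{zero},\operatorname{br},\operatorname{core})$ are $(2,3,2,1,3)$.

Decomposition (13) sends $\tau$ to $(\mathsf{LRM},1)\in\Delta P$, with no second tree. It sends $\mathsf{LRM}$ to the one-node tree with index $0$, together with the second tree $\mathsf M$.

So $\Phi(\mathsf{LRM})$ is the bargraph with column heights $3,1$, and $\Phi(\tau)$ is the bargraph with column heights $2,3,1$. The latter has $(\operatorname{col},\operatorname{row},\operatorname{crest},\operatorname{tails},\operatorname{fin})=(3,3,2,2,4)$, as required.

**Proof of Theorem B.** Restrict (12) to elements whose weight does not involve $z$. On the right, these are the pairs $(\tau,0)$ with $\tau$ any nonempty left tree. On the left, they are the triples $(L,M,\varnothing)$ in which $L$ and $M$ are rooted at abscissas $2$ and $1$ and all abscissas are at least $1$.

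Given $\tau$, take the corresponding triple, lower all its abscissas by one, and set $\sigma(\tau)=\langle L,M,\varnothing\rangle$. Every nonempty left tree arises exactly once. The factor $ub$ in (12) accounts for the root. So size, $\operatorname{br}$ and $\operatorname{core}$ are preserved, while the shift exchanges the numbers of odd nodes and non-root even nodes.

By Theorem A, the map $\Phi\circ\sigma$ sends $(\operatorname{even}-1,\operatorname{odd},\operatorname{br},\operatorname{core})$ to $(\operatorname{col}-1,\operatorname{row}-1,\operatorname{tails}-1,\operatorname{fin}-1)$. ∎

**Proof of Theorem C.** Given $\tau\in\mathcal T_n$, let $(0;\tau^*,\varnothing)$ be the last state of the form $(0;\xi,\varnothing)$ in the orbit of $(0;\tau,\varnothing)$. Let $i$ be the number of states of this form that come strictly after $(0;\tau,\varnothing)$.

By Lemma 3, the map $\tau\mapsto(\tau^*,i)$ is a bijection onto the pairs with $\tau^*\in\mathcal L_n$ and $0\le i\le\operatorname{odd}(\tau^*)$. It preserves $\operatorname{odd}$, $\operatorname{even}$ and $\operatorname{br}^*$, and it sends a left tree $\tau$ to $(\tau,0)$.

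The fish $\Phi(\tau^*)$ has $\operatorname{odd}(\tau^*)+1$ columns. Number them from $0$ in the counterclockwise order of their free south sides, starting with the crest. Mark column $i$. The statistics follow from Theorem A. ∎

## 7. Two enumerative consequences

The first refines [4, Theorem 1.3].

**Corollary 7.** *The number of trees in $\mathcal T_n$ with $\operatorname{br}^*=r$ is $\frac{n+1}{2}$ times the number of fish in $\mathcal F_n$ with $r+1$ tails.*

*Proof.* By Theorem C, the first number is the total number of columns of these fish. Reflection preserves tails and exchanges rows with columns, and $\operatorname{row}+\operatorname{col}=n+1$. ∎

**Corollary 8.** *The number of left ternary trees with $n$ nodes and $r$ right branches is*
$$\frac1{n(r+1)}\binom{2n}{r}\,[x^{\,n-1-2r}]\,\frac{(1+x)^{2n}}{(1-x^2)^{r}} .$$

*Proof.* It is shown in [2, §3] that the series
$$B=\sum_{n\ge1}\sum_{F\in\mathcal F_n}\operatorname{tails}(F)\,t^ny^{\operatorname{tails}(F)-1}$$
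satisfies
$$B=t\,(1+B)^2\Bigl(1+\frac{yB^2}{1-B^2}\Bigr)^2 .$$
By Theorem A, the required number is $[t^ny^r]B/(r+1)$. Lagrange inversion gives the formula. ∎

For $n=5$ the formula gives $42+46+3=91$ trees.
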